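\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\def\dd{\mathinner{.\,.}}

\title{Indexing with Bidirectional String Anchors: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidirectional string anchors (bd-anchors) sample a string of length $n$ at the positions where the smallest rotations of its length-$\ell$ windows start. Loukides, Pissis, and Sweering [arXiv 2021] proved that, if $m$ positions are sampled, an index over them with near-optimal query time can be built in $\cO(n+m\sqrt{\log m})$ time. Once the sample is known, the index is a standard combination of two tries and 2D range reporting. To find the sample in linear time, their proof invokes the minimal suffix data structure of Kociumaka [CPM 2016], which rests on Lyndon factorizations, fusion trees, and tabulation of short strings.

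We prove the same theorem without this data structure or any substitute for it. If the letter leaving the window equals the letter entering it, the rotations do not change. If the two letters differ, the rotations are sorted along a list of tied positions, so only the ends of the list matter. As a result, two double-ended queues and $\cO(n)$ comparisons of fragments find all bd-anchors in $\cO(n)$ worst-case time.
\end{abstract}

\section{Introduction}

The notion of \emph{bidirectional string anchors} (bd-anchors) is due to Loukides and Pissis~\cite{LP21}, and was developed further by Loukides, Pissis, and Sweering~\cite{LPS21} as an alternative to minimizers~\cite{SWA03,RHHMY04}. A window of length $\ell$ slides over a string $T$ of length $n$, and each window selects the leftmost position at which its lexicographically smallest rotation starts. The selected positions form the set $\G_\ell(T)$.

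\begin{example}[from~\cite{LPS21}]\label{ex:intro}
For $T=\texttt{aabaaabcbda}$ and $\ell=5$, the seven windows select positions $4,4,4,4,5,6,11$. Hence $\G_5(T)=\{4,5,6,11\}$.
\end{example}

The main theorem of~\cite{LPS21}, restated here as Theorem~\ref{the:main}, gives an index that reports all bd-anchors with a prescribed left and right context. Its proof has two parts.
\begin{description}
\item[Sampling:] The set $\G_\ell(T)$ is computed in $\cO(n)$ time. Lemmas on primitive strings reduce the smallest rotation of a window $X$ to the smallest suffix of $XX\#$, where $\#$ is a new largest letter. This suffix is then supplied by a data structure of Kociumaka~\cite{Koc16}. On top of constant-time comparison of fragments, that structure needs the theory of Lyndon factorizations and significant suffixes, fusion trees for a hierarchy of distinguished fragments, and precomputed answers for short strings up to order isomorphism.
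\item[Indexing:] The sample is stored in two compacted tries linked by 2D range reporting, in the manner of Amir et al.~\cite{AKLLLR00}. This part works for any set of positions.
\end{description}
Everything specific to bd-anchors thus lies in the first part. Later works~\cite{ALP25,GK26} regard this part as being mainly of theoretical interest, and we know of no other worst-case linear-time method for it. Our contributions are as follows.
\begin{enumerate}
\item In Section~\ref{sec:anchors} we compute $\G_\ell(T)$ in $\cO(n)$ time by a direct algorithm (Theorem~\ref{the:con}). Its only external tool is the comparison of two fragments of $T$. Its correctness follows from four short lemmas that use nothing beyond the definition of lexicographic order.
\item In Section~\ref{sec:index} we deduce Theorem~\ref{the:main}, with both of its trade-offs and its original construction time. The layout of the index is that of~\cite{LPS21}, and we cite the same general-purpose range reporting structures. We claim no novelty for this step.
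\end{enumerate}

Section~\ref{sec:prel} fixes the notation and states every result we use without proof. Section~\ref{sec:related} credits the earlier ideas on which our argument draws.

\section{Preliminaries}\label{sec:prel}

As in~\cite{LPS21}, the model is the word RAM with words of $\Omega(\log n)$ bits, and $T=T[1\dd n]$ is a string over the alphabet $\{1,\ldots,n^{\cO(1)}\}$. Space is counted in words, and \emph{extra space} excludes the read-only string $T$. In asymptotic bounds, $\log x$ stands for $\max(1,\log_2 x)$.

We put $T[n+1]=\$$, a new letter smaller than all others. We write $T[p\dd q]$ for the \emph{fragment} $T[p]\cdots T[q]$, and $T[p\dd q)$ for $T[p\dd q-1]$, which is empty when $p=q$. The reversal of a string $X$ is $\overleftarrow{X}$. The symbol $<$ denotes lexicographic order. We write $X\prec Y$ if $X$ starts with $Zb$ and $Y$ starts with $Zc$, for some string $Z$ and letters $b<c$. In that case, every string starting with $X$ is smaller than every string starting with $Y$.

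Section~\ref{sec:anchors} needs only the following textbook fact. Its second claim is obtained from one lowest common ancestor query in the suffix tree.

\begin{fact}[\cite{Far97,BF00}]\label{fact:st}
The suffix tree of $T\$$, that is, the compacted trie of its suffixes, can be built in $\cO(n)$ time. After $\cO(n)$ further time, any two equal-length fragments of $T$ can be compared lexicographically in $\cO(1)$ time.
\end{fact}

Section~\ref{sec:index} also uses two results that do not concern strings.

\begin{fact}[\cite{Ruz08}]\label{fact:dict}
A static dictionary on $m$ integer keys of $\cO(1)$ words each, with $\cO(m)$ space and $\cO(1)$ lookup time, can be built deterministically in $\cO(m(\log\log m)^2)$ time.
\end{fact}

\begin{fact}\label{fact:range}
Let $\epsilon>0$ be a constant. Given $m$ points of $[1,m]^2$, no two in the same row or column, one can build in $\cO(m\sqrt{\log m})$ time a structure that reports the $k$ points in a query rectangle $[x_1,x_2]\times[y_1,y_2]$ using:
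\begin{itemize}
\item $\cO(m)$ space and $\cO((k+1)\log^\epsilon m)$ query time~\cite{BP16}; or
\item $\cO(m\log^\epsilon m)$ space and $\cO(\log\log m+k)$ query time~\cite{GHN20}.
\end{itemize}
\end{fact}

\section{Computing Bidirectional String Anchors}\label{sec:anchors}

Fix $\ell\in[1,n]$; for larger $\ell$ there is nothing to sample. For $i\in[1,n-\ell+1]$, \emph{window $i$} is the fragment $T[i\dd j)$, where $j=i+\ell$. \emph{Whenever we discuss window $i$, the letter $j$ has this meaning.} The rotations of the window are
\[
R_i(p)=T[p\dd j)\,T[i\dd p),\qquad p\in[i,j].
\]
Allowing $p=j$ is convenient and adds no new rotation, since $R_i(j)=R_i(i)$.

\begin{definition}[Bidirectional anchor~\cite{LP21}]
The \emph{bd-anchor} $a_i$ of window $i$ is the leftmost $p\in[i,j)$ that minimizes $R_i(p)$. We set $\G_\ell(T)=\{a_1,\ldots,a_{n-\ell+1}\}$.
\end{definition}

Let $h=\lceil\ell/2\rceil$. We call $[i,j-h]$ the \emph{left half} of window $i$, and $(j-h,j)$ its \emph{right half}. Our goal is to give each window a set of candidates containing its bd-anchor, with $\cO(n)$ candidates in total.

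\paragraph{Anchors in the Left Half.} Let $\mu_i$ be the leftmost $p\in[i,j-h]$ that minimizes $T[p\dd p+h)$. This is an ordinary minimizer of the window, and it is the only candidate we need in the left half.

\begin{lemma}\label{lem:left}
If $a_i\le j-h$, then $a_i=\mu_i$.
\end{lemma}
\begin{proof}
Let $p=a_i$ and $q=\mu_i$. For every $r$ in the left half, $R_i(r)$ starts with $T[r\dd r+h)$. Hence $T[p\dd p+h)=T[q\dd q+h)$ and $q\le p$. Suppose that $d=p-q>0$. Since $d\le\ell-h\le h$, we have $p+d\le j$, and $U=T[q\dd p)$ equals $T[p\dd p+d)$. With $V=T[p+d\dd j)\,T[i\dd q)$, we get
\[
R_i(q)=UUV,\qquad R_i(p)=UVU,\qquad R_i(p+d)=VUU.
\]
As $p$ is the leftmost minimum, $UVU<UUV$. Thus $VU<UV$, and so $VUU<UVU$. This contradicts the minimality of $R_i(p)$.
\end{proof}

\paragraph{Equal Boundary Letters.} When the window moves, $T[i]$ leaves and $T[j]$ enters. If these letters agree, the next window provides the candidate.

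\begin{lemma}\label{lem:shift}
If $a_i>i$ and $T[i]=T[j]$, then window $i+1$ exists and $a_i=a_{i+1}$.
\end{lemma}
\begin{proof}
Since $T[j]\ne\$$, we have $j\le n$, so window $i+1$ exists. For every $p\in[i+1,j]$,
\[
R_{i+1}(p)=T[p\dd j)\,T[j]\,T[i+1\dd p)=R_i(p).
\]
On $[i+1,j]$, the leftmost minimum of $R_{i+1}$ is at $a_{i+1}$, and that of $R_i$ is at $a_i$.
\end{proof}

\paragraph{Anchors in the Right Half.} For the remaining case, we scan $T$ once and keep an increasing list $D$ of recent positions that are still tied: the letters read so far do not tell their suffixes apart. The list starts empty, and there is one round for each $j=1,\ldots,n+1$. In round $j$, let $f$ denote the current first element of $D$, and for $q\in D\setminus\{f\}$ let
\[
x(q)=T[f+j-q].
\]
This is the letter that faces $T[j]$ when position $q$ is aligned with position $f$. Round $j$ has five steps.
\begin{enumerate}
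\item Append $j$ to $D$.
\item If $f=j-h$, delete $f$.
\item While $D$ has a second element $g$ and $T[j]<x(g)$, delete $f$.
\item While the last element $r$ of $D$ satisfies $r\ne f$ and $T[j]>x(r)$, delete $r$.
\item Let $C_j$ consist of the positions just deleted in Steps 3 and 4, together with the first and the last element of $D$.
\end{enumerate}
No step empties $D$; for Step 2 this is because $h\ge1$. From Step 2 of round $j$ to the end of that round, $D\subseteq(j-h,j]$. Each position is appended once, and all deletions happen at the ends of $D$. Therefore the scan takes $\cO(n)$ time and
\begin{equation}\label{eq:size}
\textstyle\sum_j|C_j|\le 3(n+1).
\end{equation}
We next check that the positions kept are indeed tied, and that those deleted in Steps 3 and 4 have lost to a nearby position.

\begin{lemma}\label{lem:scan}
The following hold for every round $j$.
\begin{enumerate}
\item[(a)] If $q<r$ are in $D$ at the end of the round, then $T[r\dd j]$ is a prefix of $T[q\dd j)$.
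\item[(b)] If Step 3 or 4 deletes $p$, then $T[q\dd j]\prec T[p\dd j]$ for some $q\in(j-h,j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction that, after Step 1 of round $j$,
\begin{equation}\label{eq:inv}
T[q\dd j)\ \ge\ T[f\dd f+j-q)\quad\text{for all }q\in[f,j],\text{ with equality exactly when }q\in D.
\end{equation}
This is trivial for $j=1$. Assume it for round $j$, and write $B_q=T[q\dd j)$. By~\eqref{eq:inv}, the string $B_q\,x(q)$ is a prefix of $B_f$ for every $q\in D\setminus\{f\}$. In particular, when $f$ is deleted and its successor $g$ takes its place, $B_g$ is a prefix of $B_f$. Steps 2 and 3 therefore preserve both~\eqref{eq:inv} and the remaining values $x(q)$.

\emph{The values $x(q)$ are non-increasing along $D$.} Indeed, let $q<r$ be in $D\setminus\{f\}$. Since $B_r$ is a suffix of $B_q$, the string $B_r\,x(q)$ occurs in $B_f$. By~\eqref{eq:inv}, no substring of $B_f$ is smaller than the prefix of $B_f$ of the same length. Thus $B_r\,x(q)\ge B_r\,x(r)$, and so $x(q)\ge x(r)$.

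It follows that after Step 3 we have $T[j]\ge x(q)$ for all $q\in D\setminus\{f\}$, and that Step 4 deletes exactly those $q$ with $T[j]>x(q)$. Now extend both sides of~\eqref{eq:inv}, as it stands after Step 3, by one letter. Strict inequalities stay strict. For $q\in D\setminus\{f\}$, the two new letters are $T[j]$ and $x(q)$, so equality persists if $q$ survives Step 4 and turns into $>$ otherwise. Equality is trivial for $q=f$ and for the next appended position $q=j+1$. This gives~\eqref{eq:inv} with $j+1$ in place of $j$.

For (a), we have just seen that $T[q\dd j]$ and $T[r\dd j]$ are both prefixes of $T[f\dd j]$, and the second is strictly shorter. For (b), a deletion in Step 3 means that $T[g\dd j]=B_g\,T[j]\prec B_g\,x(g)$, and hence $T[g\dd j]\prec T[f\dd j]$. A deletion in Step 4 means that $B_r\,x(r)\prec B_r\,T[j]=T[r\dd j]$, and hence $T[f\dd j]\prec T[r\dd j]$.
\end{proof}

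The list $D$ may be long, but we never have to search inside it.

\begin{lemma}\label{lem:right}
If $a_i>j-h$ and $T[i]\ne T[j]$, then $a_i\in C_j$.
\end{lemma}
\begin{proof}
Position $p=a_i$ enters $D$ in round $p<j$, and Step 2 cannot delete it before round $p+h>j$. Suppose that Step 3 or 4 deletes it in a round $t<j$. Lemma~\ref{lem:scan}(b) gives a position $q\le t$ with $T[q\dd t]\prec T[p\dd t]$ and
\[
q>t-h\ge p-h\ge j-2h+1\ge i.
\]
These two fragments are thus prefixes of $R_i(q)$ and $R_i(p)$. So $R_i(q)<R_i(p)$, which is impossible.

Hence either $p$ is deleted in Step 3 or 4 of round $j$, and we are done, or $p$ is in $D$ at the end of round $j$. Take any $q<r$ in $D$ at that moment; both exceed $j-h\ge i$. By Lemma~\ref{lem:scan}(a) and the definition of $R_i$,
\[
R_i(q)\text{ starts with }T[r\dd j)\,T[j],\qquad\text{while}\qquad R_i(r)\text{ starts with }T[r\dd j)\,T[i].
\]
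So $R_i$ is strictly increasing along $D$ if $T[j]<T[i]$, and strictly decreasing if $T[j]>T[i]$. As $p$ minimizes $R_i$, it is the first or the last element of $D$.
\end{proof}

\paragraph{Construction of $\G_\ell$.} It remains to compare the candidates.

\begin{theorem}\label{the:con}
All of $a_1,\ldots,a_{n-\ell+1}$, and hence $\G_\ell(T)$, can be computed in $\cO(n)$ worst-case time.
\end{theorem}
\begin{proof}
We preprocess $T$ by Fact~\ref{fact:st} and run the scan to obtain the sets $C_j$. We obtain all $\mu_i$ from the folklore queue for sliding-window minima, where position $p$ has key $T[p\dd p+h)$. Before appending a position, we remove from the back all positions with a strictly larger key. Once position $j-h$ has been appended and the positions below $i$ have been removed from the front, the front is $\mu_i$. This takes $\cO(n)$ comparisons of fragments.

We then visit the windows from right to left. By Lemmas~\ref{lem:left}, \ref{lem:shift}, and~\ref{lem:right}, which cover all cases because $j-h\ge i$,
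\[
a_i\in\big(\{\mu_i,\,a_{i+1}\}\cup C_j\big)\cap[i,j),
\]
where $a_{i+1}$ is omitted for the last window. So $a_i$ is the leftmost member of this set that minimizes $R_i$. A rotation consists of two fragments, so comparing two rotations takes at most three comparisons of equal-length fragments. By~\eqref{eq:size}, there are at most $5(n+1)$ candidates overall, and the total time is $\cO(n)$.
\end{proof}

\begin{example}
In Example~\ref{ex:intro} we have $h=3$. Windows $2$ to $6$ have their bd-anchors in the left half, so Lemma~\ref{lem:left} finds them. For window $1$ we have $T[1]=T[6]$, and $a_1=a_2=4$ as in Lemma~\ref{lem:shift}. For window $7$ we have $T[7]\ne T[12]$, and $a_7=11$ belongs to $C_{12}=\{11,12\}$ as in Lemma~\ref{lem:right}.
\end{example}

\section{Indexing the Anchors}\label{sec:index}

We first recall the queries that the index must answer.

\begin{definition}[$(\alpha,\beta)$-hit~\cite{LPS21}]
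A query consists of a string $Q$, a position $j_Q\in\G_\ell(Q)$, and positive integers $\alpha,\beta$ with $\alpha+\beta\ge\ell+1$. For $j_T\in\G_\ell(T)$, the pair $(j_Q,j_T)$ is an \emph{$(\alpha,\beta)$-hit} if
\[
T[j_T-\alpha+1\dd j_T]=Q[j_Q-\alpha+1\dd j_Q]\quad\text{and}\quad T[j_T\dd j_T+\beta-1]=Q[j_Q\dd j_Q+\beta-1].
\]
\end{definition}

\begin{theorem}[\cite{LPS21}]\label{the:main}
Let $T$ be a string of length $n$, let $\ell>0$ be an integer, and let $m=|\G_\ell(T)|$. For every constant $\epsilon>0$, one can build in $\cO(n+m\sqrt{\log m})$ time an index that reports all $k$ $(\alpha,\beta)$-hits of a query, with either of the following guarantees:
\begin{itemize}
\item $\cO(m)$ extra space and $\cO(\alpha+\beta+(k+1)\log^\epsilon m)$ query time; or
\item $\cO(m\log^\epsilon m)$ extra space and $\cO(\alpha+\beta+\log\log m+k)$ query time.
\end{itemize}
\end{theorem}

\paragraph{Construction.} We compute $\G_\ell(T)$ by Theorem~\ref{the:con}. Let $\T^L$ and $\T^R$ be the compacted tries of the strings $\overleftarrow{T[1\dd p]}\$$ and $T[p\dd n]\$$, respectively, over all $p\in\G_\ell(T)$. We obtain them from the suffix trees of $\overleftarrow{T}\$$ and $T\$$. One bottom-up traversal removes the nodes that have no wanted leaf in their subtree, and dissolves the non-root nodes left with a single child. Edge labels are stored as intervals of positions and are read from $T$. A dictionary maps a node and a letter to the outgoing edge that starts with this letter.

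In each trie we number the leaves from $1$ to $m$ in depth-first order, and every node stores the interval of the numbers in its subtree. Each $p\in\G_\ell(T)$ has one leaf in each trie, and their two numbers form a point $(x_p,y_p)$. We store these points in one of the structures of Fact~\ref{fact:range}, and keep an array that maps $x_p$ back to $p$.

\paragraph{Querying.} From the roots, we follow $\overleftarrow{Q[j_Q-\alpha+1\dd j_Q]}$ in $\T^L$ and $Q[j_Q\dd j_Q+\beta-1]$ in $\T^R$. If either walk fails, there is no hit. Otherwise, let $I^L$ and $I^R$ be the intervals of the nearest nodes at or below the ends of the two walks. We report $(j_Q,p)$ for every point $(x_p,y_p)$ in $I^L\times I^R$.

\begin{proof}[Proof of Theorem~\ref{the:main}]
For $p\in\G_\ell(T)$, we have $x_p\in I^L$ exactly when $T[1\dd p]$ ends with $Q[j_Q-\alpha+1\dd j_Q]$. Likewise, $y_p\in I^R$ exactly when $T[p\dd n]$ starts with $Q[j_Q\dd j_Q+\beta-1]$. The reported pairs are therefore precisely the hits.

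The sample and the tries take $\cO(n)$ time, by Theorem~\ref{the:con} and by Fact~\ref{fact:st} applied to $T$ and $\overleftarrow{T}$. Each trie has at most $2m$ nodes. So the dictionary and the range reporting structure take $\cO(m\sqrt{\log m})$ time, by Facts~\ref{fact:dict} and~\ref{fact:range}. Apart from the range reporting structure, the finished index occupies $\cO(m)$ space. A query takes $\cO(\alpha+\beta)$ time for the two walks, followed by one range query with $k$ answers. The two items of Fact~\ref{fact:range} give the two guarantees.
\end{proof}

\paragraph{Discussion.} Compared with~\cite{LPS21}, Lemmas~\ref{lem:left}--\ref{lem:right} replace both the reduction to minimal suffixes and the whole data structure of~\cite{Koc16}. The one primitive we keep, comparison of fragments, is among the preliminaries of~\cite{Koc16}. The saving is possible because the index needs only consecutive windows of one length, whereas~\cite{Koc16} answers queries about arbitrary fragments. Fact~\ref{fact:dict} serves only to make the construction time a worst-case bound. If an expected bound suffices, the perfect hashing of~\cite{FKS84}, which is used in~\cite{LPS21}, can take its place.

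\section{Other Works on Smallest Rotations and Anchors}\label{sec:related}

\paragraph{Smallest Rotations and Suffixes.} The smallest rotation of one string can be found in linear time~\cite{Boo80,Duv83}, which yields $\G_\ell(T)$ in $\cO(n\ell)$ time. Apostolico and Crochemore~\cite{AC91} handle all prefixes of a string in linear total time; there the left end is fixed.

Several of our ingredients come from this line of work. Invariant~\eqref{eq:inv} is essentially the one behind Duval's algorithm~\cite{Duv83}, with all borders listed explicitly. The list $D$ is closely related to the significant suffixes of I et al.~\cite{INIBT13}, and the monotonicity of $x(q)$ is a one-letter version of their ordering lemma. Babenko et al.~\cite{BGKKS16} and Kociumaka~\cite{Koc16} already exploit that the left half of a fragment contributes only a constant number of candidates. The argument with $UUV$, $UVU$, and $VUU$ is a known way to discard one of two nearby tied positions; see~\cite{IS92,WY20}. What we have not seen before is the case distinction on $T[i]$ and $T[j]$ in Lemmas~\ref{lem:shift} and~\ref{lem:right}. It removes the search among tied suffixes, which is the task that fusion trees perform in~\cite{Koc16}.

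\paragraph{Computing Anchors.} Ayad, Loukides, and Pissis~\cite{ALP25} use minimizers as candidates for a reduced variant of bd-anchors, and compare the corresponding rotations by longest common extension queries. We share this scheme with them; their running time is linear on average. Groot Koerkamp~\cite{GK26} computes a different sample, the SUS-anchors, with a double-ended queue. Those anchors are defined through suffixes of the window, so no comparison wraps around to its beginning.

\end{document}
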